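# Transfer of nonclassicality by concurrent parametric amplifiers: a sharp squeezing threshold and the role of asymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when concurrent parametric amplifiers can move nonclassical light into modes that start in the vacuum. For any number of modes, any couplings and any input, these modes acquire no Wigner negativity unless the largest squeezing parameter $\kappa$ obeys $\cosh\kappa>1+\sqrt2$ (13.3 dB). The threshold is sharp, and three modes attain it. For the three-mode squeezed operator, the channel from mode 3 to the other two is entanglement breaking exactly when $r_1(r_2^2-r_3^2)=0$, and has positive quantum capacity otherwise. A single vacuum mode never receives negativity, which corrects an earlier claim. With suitable asymmetry, a pair of modes receives any state, including a Schrödinger-cat state, with an error of order $e^{-\kappa}$. No network and no decoder can improve this order.

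## I. Introduction

Negative values of the Wigner function are among the strongest signatures of nonclassical light. Parametric amplifiers cannot create them, but may redistribute them among modes. The ordinary two-mode amplifier fails to do so, because its idler output is a measure-and-prepare copy of the signal [1,2]. It is natural to ask whether several amplifiers acting at once do better.

Triply concurrent amplifiers were introduced as sources of tripartite entanglement [3] and later extended to general coupling graphs [4]. El-Orany, Messikh, Mahmoud and Wahiddin [5] studied the associated three-mode squeezed operator on number and coherent states. From plots for selected parameters, they concluded that asymmetric couplings enhance nonclassical effects, that these effects can pass between modes, and that cat states can appear in a single mode.

Subsequent work on negativity in such systems has concentrated on heralded schemes based on steering [6]. It covers the three-mode chain [7], the symmetric triangle [8] and multimode nodes [9]. Deterministic transfer with amplifiers is known when they are combined with other elements, such as beam splitters in all-optical teleportation [10] and secret sharing [11], or a detuned intermediate cavity [12]. To our knowledge, the limits of transfer by the resonant concurrent interaction itself have not been found.

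In this paper we obtain these limits. The main result is the sharp threshold in Result 3, valid for every network. Results 4 and 5 make the asymmetry advantage of Ref. [5] exact, and Results 1 and 2 show that the single-mode transfer reported there cannot occur. Section II sets up the formalism. Section III treats squeezing and photon statistics, and Section IV the Wigner function. Section V deals with asymmetry and cat states, and Section VI summarizes.

## II. Operator formalism

For a complex symmetric $N\times N$ matrix $Z$, consider

$$
\hat S=\exp\Big[\tfrac12\sum_{j,k}\big(Z_{jk}^*\hat a_j\hat a_k-Z_{jk}\hat a_j^\dagger\hat a_k^\dagger\big)\Big]. \tag{1}
$$

Its largest squeezing parameter is the operator norm $\kappa=\|Z\|$, and we write $c=\cosh\kappa$. The operator of Ref. [5] has the real coupling matrix

$$
Z=\begin{pmatrix}0&r_1&r_2\\ r_1&0&r_3\\ r_2&r_3&0\end{pmatrix}. \tag{2}
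$$

Let $\hat a_j=(\hat x_j+i\hat p_j)/\sqrt2$ and $\hat\xi=(\hat x_1,\dots,\hat x_N,\hat p_1,\dots,\hat p_N)^T$, with $[\hat\xi_\mu,\hat\xi_\nu]=i\Omega_{\mu\nu}$. Primes denote output operators. The Bogoliubov transformation is

$$
\hat\xi'=\hat S^\dagger\hat\xi\hat S=M\hat\xi,\qquad M=e^{-K},\qquad
K=\begin{pmatrix}\mathrm{Re}\,Z&\mathrm{Im}\,Z\\ \mathrm{Im}\,Z&-\mathrm{Re}\,Z\end{pmatrix}. \tag{3}
$$

The matrix $K$ is symmetric, with $\|K\|=\kappa$ and $\Omega K\Omega^T=-K$. Hence

$$
M=M^T>0,\qquad B:=M^{-1}=\Omega M\Omega^T,\qquad M+B\le 2c. \tag{4}
$$

We divide the modes into *senders* $I$, in an arbitrary joint state, and *receivers* $J$, in the vacuum. Subscripts on $M$ and $B$ denote the blocks of these modes. The receivers' output obeys

$$
M_{JJ}^{-1}\hat\xi_J'=\hat\xi_J+T\hat\xi_I,\qquad T=M_{JJ}^{-1}M_{JI}. \tag{5}
$$

The $JI$ block of $MB=1$, together with (4), gives

$$
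T=-B_{JI}B_{II}^{-1}=-\Omega M_{JI}M_{II}^{-1}\Omega^T. \tag{6}
$$

Using both forms in (6), we define and evaluate the *transfer parameter*

$$
\nu:=\|T\Omega T^T\|=\|M_{JI}M_{II}^{-1}B_{II}^{-1}B_{IJ}\|. \tag{7}
$$

Three special cases will be needed.

**One receiver.** Take $J=\{1\}$ and choose its phase so that $M_{11}=\mathrm{diag}(a,b)$. Then

$$
\hat x_1'=a\hat x_1+\hat u,\qquad \hat p_1'=b\hat p_1+\hat v,\qquad [\hat u,\hat v]=-i(ab-1), \tag{8}
$$

where $\hat u$ and $\hat v$ act on the senders. If $e$ is the unit vector along $x_1$, then $a=e^TMe$ and $b=e^TM^{-1}e$. By the Cauchy–Schwarz inequality, $ab\ge1$. Equality makes $e$ and $\Omega e$ eigenvectors of $M$, so that the mode is uncoupled. If $Z_{11}=0$, as in (2), the inequality $e^{-K}\ge1-K$ also gives $a,b\ge1$.

**One sender.** Take $I=\{k\}$ and put

$$
F=T^TT,\qquad \tau=\det M_{kk},\qquad y=\sqrt{\det(M_{kJ}M_{Jk})}.
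$$

Here $T$ has two columns, and $\nu$ is the area that they span. By (6),

$$
\nu=\sqrt{\det F}=y/\tau. \tag{9}
$$

The sender's own output is

$$
M_{kk}^{-1}\hat\xi_k'=\hat\xi_k+M_{kk}^{-1}M_{kJ}\hat\xi_J. \tag{10}
$$

Again by (6), the last term is Gaussian noise with covariance matrix $\tfrac12\Omega^TF\Omega$.

**Three modes.** Take (2) with sender 3, and let $A=e^{-Z}$, so that $M=A\oplus A^{-1}$. Let $\alpha$ and $\beta$ be the projections of $Ae_3$ and $A^{-1}e_3$ on modes 1 and 2. Then

$$
\tau=A_{33}(A^{-1})_{33},\qquad y=|\alpha||\beta|,\qquad \alpha\cdot\beta=1-\tau.
$$

It follows that

$$
y^2=(\tau-1)^2+\Delta^2,\qquad \Delta=|\det(e_3,Ae_3,A^{-1}e_3)|. \tag{11}
$$

Let $\lambda_i$ be the eigenvalues of $Z$, let $w_i$ be the components of $e_3$ in its eigenbasis, and put $\mu_{ij}=(\lambda_i-\lambda_j)/2$. The Vandermonde formula gives

$$
\Delta=\Big|w_1w_2w_3\prod_{i<j}2\sinh\mu_{ij}\Big|,\qquad
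|\det(e_3,Ze_3,Z^2e_3)|=\Big|w_1w_2w_3\prod_{i<j}2\mu_{ij}\Big|.
$$

Direct evaluation shows that the second determinant is $r_1(r_2^2-r_3^2)$. Therefore

$$
\Delta=|r_1(r_2^2-r_3^2)|\prod_{i<j}\frac{\sinh\mu_{ij}}{\mu_{ij}}, \tag{12}
$$

where a factor with $\mu_{ij}=0$ is read as 1.

## III. Quadrature squeezing and second-order correlation function

A mode is squeezed if some quadrature has variance below $1/2$. It is sub-Poissonian if $\mathrm{Var}\,\hat n<\langle\hat n\rangle$, which is the nonclassical range of its second-order correlation function. Ref. [5] excluded sub-Poissonian output in mode 1 for symmetric couplings and the inputs $|0,n,n\rangle$. Neither restriction is needed.

**Result 1.** *Let $Z_{11}=0$ and let mode 1 start in the vacuum. For any state of the other modes with finite fourth moments, its output is neither squeezed nor sub-Poissonian.*

By (8), the quadrature at angle $\phi$ has variance at least $\tfrac12(a^2\cos^2\phi+b^2\sin^2\phi)\ge\tfrac12$.

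For the photon number we write

$$
2\hat n'+1=(a^2\hat x_1^2+b^2\hat p_1^2)+2(a\hat x_1\hat u+b\hat p_1\hat v)+(\hat u^2+\hat v^2).
$$

The three terms are uncorrelated, because the input is a product state and odd vacuum moments vanish. The first has variance $(a^2-b^2)^2/2$. Using $\langle\hat x_1\hat p_1\rangle=i/2$ and (8), the second has variance $2a^2\langle\hat u^2\rangle+2b^2\langle\hat v^2\rangle+2ab(ab-1)$. Subtracting the mean, we find

$$
\begin{aligned}
4\big(\mathrm{Var}\,\hat n'-\langle\hat n'\rangle\big)={}&\mathrm{Var}(\hat u^2+\hat v^2)+2(a^2-1)\langle\hat u^2\rangle+2(b^2-1)\langle\hat v^2\rangle\\
&+\tfrac12(a^2-1)^2+\tfrac12(b^2-1)^2+(ab-1)^2 .
\end{aligned} \tag{13}
$$

Every term is nonnegative, which proves the result.

## IV. Quasiprobability distribution function

We call a state *negative* if its Wigner function $W$ takes a negative value. We first examine one receiver and then an arbitrary set of receivers.

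### A. A single receiver

**Result 2.** *For any $Z$, the channel from the senders to one receiver is entanglement breaking. Its output is a mixture of squeezed coherent states, so $W\ge0$.*

The case $ab=1$ is trivial. For $ab>1$, consider the locally squeezed output mode

$$
\hat b=\frac{\sqrt{b/a}\,\hat x_1'+i\sqrt{a/b}\,\hat p_1'}{\sqrt2}=\sqrt{ab}\,\hat a_1+\sqrt{ab-1}\,\hat e^\dagger .
$$

The second equality defines an operator $\hat e$ of the senders, and (8) gives $[\hat e,\hat e^\dagger]=1$. Since mode 1 is in the vacuum,

$$
\langle e^{\zeta\hat b^\dagger}e^{-\zeta^*\hat b}\rangle=\big\langle e^{\sqrt{ab-1}\,\zeta\hat e}\,e^{-\sqrt{ab-1}\,\zeta^*\hat e^\dagger}\big\rangle . \tag{14}
$$

The right side is antinormally ordered. Thus the channel amounts to heterodyning $\hat e$ and, for outcome $\beta$, preparing $\hat b$ in the coherent state $|\sqrt{ab-1}\,\beta^*\rangle$. This proves the result.

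In particular, $W(0)\ge0$ means that the mean parity is nonnegative. The fidelity with any odd cat state is therefore at most $1/2$.

The negative Wigner functions and cat states reported in Ref. [5] for the inputs $|0,0,n_3\rangle$ consequently cannot occur. For example, integrating the characteristic function for $|0,0,1\rangle$ gives

$$
W(0)\propto1-\frac{A_{13}^2}{(A^2)_{11}}-\frac{(A^{-1})_{13}^2}{(A^{-2})_{11}}
$$

with a positive prefactor. For equal positive couplings, the two fractions are below $1/6$ and $1/3$. The discrepancy appears to come from the quantities $\eta_\pm$ of Ref. [5], which pair the coefficient of one quadrature with the variance of the other.

### B. The threshold for any number of receivers

Several receivers together can do what none can do alone, but only at high gain.

**Result 3.** *For every $N$, every $Z$ and every division into senders and receivers,*

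$$
\nu\le\nu_{\max}=
\begin{cases}
1-c^{-2}, & c\le(1+\sqrt5)/2,\\[1mm]
\dfrac{c^2}{2c+1}, & c\ge(1+\sqrt5)/2 .
\end{cases} \tag{15}
$$

*For each $c$, the operator (2) attains this bound. The receivers' output is negative for some input if and only if $\nu>1$. Hence a network of strength $\kappa$ that transfers negativity exists if and only if*

$$
\cosh\kappa>1+\sqrt2 . \tag{16}
$$

The proof has three steps.

*Step 1: the criterion $\nu>1$.* This step is the standard positivity argument for Gaussian smoothing [13,14], which we include for completeness. Choose an orthogonal matrix $O$ that brings the antisymmetric matrix $T\Omega T^T$ to normal form. The components of $OT\hat\xi_I$ then form mutually commuting pairs $(\hat u_l,\hat v_l)$ with

$$
[\hat u_l,\hat v_l]=i\gamma_l,\qquad \nu=\gamma_1\ge\gamma_2\ge\dots\ge0 .
$$

By (5), after an invertible linear change of variables, the Fourier transform of the output Wigner function is

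$$
e^{-|q|^2/4}\,\big\langle\exp(iq\cdot OT\hat\xi_I)\big\rangle . \tag{17}
$$

Suppose $\nu\le1$. Add to each pair the quadratures $\sqrt{\gamma_l}\,(\hat x,-\hat p)$ of its own auxiliary vacuum mode. Add also independent classical Gaussian noise of variance $(1-\gamma_l)/2$ to each component. All the resulting observables commute, and their joint probability distribution has characteristic function (17). Thus $W\ge0$.

Suppose $\nu>1$. Then $(\hat u_1,\hat v_1)/\sqrt\nu$ are the quadratures of a mode of the senders, in which we place one photon. At the origin, the marginal of $W$ in these two variables is

$$
\frac1{4\pi^2}\int d^2q\,\Big(1-\frac{\nu|q|^2}{2}\Big)e^{-(1+\nu)|q|^2/4}=\frac{1-\nu}{\pi(1+\nu)^2}<0 .
$$

So $W$ takes negative values.

*Step 2: the bound.* Apply $M+B\le2c$ to the vector $M^{1/2}z+B^{1/2}w$. For all real $z$ and $w$ this gives

$$
|Mz+w|^2+|z+Bw|^2\le2c\,\big(z^TMz+2z\cdot w+w^TBw\big). \tag{18}
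$$

Write $M_{II}^{1/2}B_{II}M_{II}^{1/2}=QD^2Q^T$, with $Q$ orthogonal and $D>0$ diagonal. The matrix $G=M_{II}^{-1/2}QD^{1/2}$ satisfies

$$
G^TM_{II}G=G^{-1}B_{II}G^{-T}=D .
$$

In (18), take $z=G\eta$ and $w=-G^{-T}\eta$, both supported on $I$. The right side becomes $4c\,\eta^T(D-1)\eta$.

The $I$ components of the two vectors on the left are $G^{-T}(D-1)\eta$ and $-G(D-1)\eta$. Their scalar product is $-|(D-1)\eta|^2$, so their squared lengths add up to at least $2|(D-1)\eta|^2$. For the $J$ components this leaves

$$
|M_{JI}G\eta|^2+|B_{JI}G^{-T}\eta|^2\le2\,\eta^T(D-1)(2c+1-D)\eta .
$$

Put $U=M_{JI}GD^{-1}$ and $V=B_{JI}G^{-T}D^{-1}$. The last inequality reads $U^TU+V^TV\le2f(D)$, where

$$
f(d)=\frac{(d-1)(2c+1-d)}{d^2}=\frac{c^2}{2c+1}-(2c+1)\Big(\frac1d-\frac{c+1}{2c+1}\Big)^2 . \tag{19}
$$

Since $M_{II}^{-1}B_{II}^{-1}=GD^{-2}G^{-1}$, Eq. (7) gives $\nu=\|UV^T\|$. We now use the matrix arithmetic–geometric mean inequality [15],

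$$
\|XY^T\|\le\tfrac12\|X^TX+Y^TY\| .
$$

Applied to $U$ and $V$, it shows that $\nu$ is at most the largest entry of $f(D)$. Applied to $M_{II}^{1/2}$ and $B_{II}^{1/2}$, it gives the Kantorovich bound $D\le c$ (see Ref. [16] for related inequalities). Hence

$$
\nu\le\max_{0<d\le c}f(d).
$$

By (19), $f$ increases up to $d=(2c+1)/(c+1)$ and decreases afterwards. This point lies in $(0,c]$ exactly when $c\ge(1+\sqrt5)/2$. Otherwise the maximum is $f(c)=1-c^{-2}$. This proves (15).

*Step 3: sharpness.* Take the chain

$$
(r_1,r_2,r_3)=\kappa(\cos\theta,\sin\theta,0), \tag{20}
$$

with sender 3. Here $Z^3=\kappa^2Z$, so

$$
A^{\pm1}=1\mp\frac{\sinh\kappa}{\kappa}Z+\frac{c-1}{\kappa^2}Z^2 .
$$

With $m=1+(c-1)\sin^2\theta$, we obtain $\tau=m^2$ and

$$
y=\sin^2\theta\,\big[\sinh^2\kappa+(c-1)^2\cos^2\theta\big]=(m-1)(2c+1-m).
$$

Thus $\nu=f(m)$. As $\theta$ varies, $m$ covers $[1,c]$, so the bound is attained. Finally, $\nu_{\max}>1$ is equivalent to $c^2>2c+1$, which is (16). This completes the proof.

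The threshold is $\kappa\simeq1.529$, or 13.3 dB. Above it, the optimal chain has $\sin^2\theta=c/(c^2-1)$, which gives $r_1=r_2\simeq1.081$ and $r_3=0$ at threshold. Additional modes, pump phases, degenerate processes and entangled inputs cannot lower the threshold.

## V. Asymmetry and Schrödinger-cat states

### A. Exact role of the asymmetry

We return to the operator (2), with sender 3 and receivers 1 and 2. We assume $(r_2,r_3)\ne(0,0)$, so that $\tau>1$ and $\nu>0$.

**Result 4.**

*(a) If $r_1(r_2^2-r_3^2)=0$, the channel to the pair is entanglement breaking at every gain. Otherwise it has positive coherent information, and hence positive quantum capacity.*

*(b) Let the input be any pure non-Gaussian state, for example a number state with $n\ge1$ or a cat state. With $\Delta$ given by (12), the pair is negative if and only if $\Delta^2>2\tau-1$. Mode 3 remains negative if and only if $\Delta^2<2\tau-1$.*

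Write $F=\nu H^TH$ with $\det H=1$, so that $H$ represents a single-mode Gaussian unitary. The noise in (10) then has covariance $\tfrac\nu2(H^TH)^{-1}$.

We begin with (b). For $s<0$, the $s$-parametrized quasiprobability function is $W$ convolved with a Gaussian proportional to $e^{-|\xi|^2/|s|}$. By (5), the Wigner function of the pair at the point $M_{JJ}z$ is proportional to

$$
\int d^2\xi\,W_{\rm in}(\xi)\,e^{-|z-T\xi|^2}
=e^{-|z_\perp|^2}\int d^2\xi\,W_{\rm in}(\xi)\,e^{-\nu|H(\xi-\xi_0)|^2}.
$$

Here $z=T\xi_0+z_\perp$, with $z_\perp$ orthogonal to the range of $T$. The pair therefore displays the quasiprobability function of the $H$-transformed input with $s=-1/\nu$. By (10), mode 3 displays that of the same state with $s=-\nu$.

These functions are nonnegative for $s\le-1$. For a pure non-Gaussian state they take negative values whenever $s>-1$ [17]. Indeed, the Husimi function of such a state has a zero, and it is obtained from them by convolution with a strictly positive Gaussian. By (9) and (11), $\nu>1$ is equivalent to $\Delta^2>2\tau-1$, and (b) follows.

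For (a), multiply (10) by $\sqrt\tau H$. Up to Gaussian unitaries, the channel from mode 3 to itself is a phase-insensitive amplifier with gain $\tau$ and added noise variance $y/2$. Because the receivers start in a pure state, the channel to the pair is its complementary channel.

If $\Delta=0$, then $y=\tau-1$ and the amplifier is quantum limited. Its complement is, up to an isometry, the measure-and-prepare channel (14).

If $\Delta\ne0$, then $y>\tau-1$. We use the logarithmic-singularity method of Refs. [18,19]. Feed the amplifier with a thermal state of variance $v/2$, purified by a reference mode. The reference and the amplifier output have symplectic eigenvalues [20]

$$
v_\pm=\tfrac12\Big\{\sqrt{[(\tau+1)v+y]^2-4\tau(v^2-1)}\pm[(\tau-1)v+y]\Big\},
$$

in units where the vacuum has value 1. Let $h(v)$ be the entropy of a thermal state of variance $v/2$. The coherent information of the channel to the pair is

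$$
I_c=h(v_-)+h(v_+)-h(\tau v+y).
$$

At $v=1$ we have $v_+=\tau+y>1$, $v_-=1$ and

$$
\frac{dv_-}{dv}=\frac{y-\tau+1}{y+\tau+1}>0 .
$$

For $v=1+\delta$, the first term of $I_c$ is thus positive and of order $\delta\ln(1/\delta)$. The other two together are $O(\delta)$. Hence $I_c>0$ for small $\delta$, which proves (a).

The symmetric amplifier therefore never passes quantum information to the pair, whereas any imbalance with $r_1(r_2^2-r_3^2)\ne0$ does. Negativity behaves differently. It leaves the sender at exactly the surface $\Delta^2=2\tau-1$ where it appears in the pair.

### B. Transfer of cat states

We finally ask how well the input can be recovered from the receivers.

**Result 5.**

*(a) Let $c\ge3$, and take the chain (20) with $\sin^2\theta=1/(c-1)$. A two-mode squeezer on the pair and a phase shift recover any pure input of mean photon number $\langle\hat n\rangle$ with fidelity*

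$$
\mathcal F\ge1-\frac{2\langle\hat n\rangle+1}{c-1}. \tag{21}
$$

*(b) Take any network (1) with one sender, and any decoding channel on the receivers, Gaussian or not. At least one of the inputs $|0\rangle$ and $|1\rangle$ is recovered with*

$$
1-\mathcal F\ge\frac1{4\nu+8}\ge\frac1{2c+8}. \tag{22}
$$

For (a), put $\hat d=\cos\theta\,\hat a_2+\sin\theta\,\hat a_3$. The chain squeezes $\hat a_1$ with $\hat d$, and the inverse transformation is

$$
\hat a_1^\dagger=c\,\hat a_1'^\dagger+\sinh\kappa\,\hat d',\qquad
\hat a_2=\hat a_2'+\cos\theta\,\hat g,\qquad
\hat a_3=\hat a_3'+\sin\theta\,\hat g,
$$

where $\hat g=(c-1)\hat d'+\sinh\kappa\,\hat a_1'^\dagger$. Let $p=\sqrt{c+1}$, $q=\sqrt{c-2}$ and $\epsilon=2/(p+q)$. Substitution gives

$$
\hat a_3-\epsilon(\hat a_2+\hat a_1^\dagger)=-\tfrac13\big[(2p+q)\hat a_2'+(p+2q)\hat a_1'^\dagger\big]. \tag{23}
$$

Since $(2p+q)^2-(p+2q)^2=9$, the right side is, up to its sign, an output of a two-mode squeezer acting on the pair.

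On the left, $\hat a_2+\hat a_1^\dagger$ commutes with its adjoint. In the vacuum it is a circular Gaussian variable of unit mean square. The recovered state is thus the input subjected to a random displacement of mean square $\epsilon^2$. For $c\ge3$ we have $pq\ge c-3/2$, so $\epsilon^2\le1/(c-1)$.

Write the displacement as $e^{i\hat L}$. Then $|\langle e^{i\hat L}\rangle|^2\ge1-\langle\hat L^2\rangle$, and the average of $\langle\hat L^2\rangle$ is $\epsilon^2(2\langle\hat n\rangle+1)$. This proves (21).

For (b) we adapt the usual trade-off between distinguishability and visibility [21]. The noise covariance in (10) has determinant $\nu^2/4$, so one of its eigenvalues is at most $\nu/2$. After a choice of phase, homodyning the sender's output therefore measures $\hat t=\hat x_k+\text{noise}$, with centered independent noise of variance at most $\nu/2$.

Let $\Psi_0$ and $\Psi_1$ be the global outputs for the inputs $|0\rangle$ and $|1\rangle$, and put $\Psi_\pm=(\Psi_0\pm\Psi_1)/\sqrt2$. The corresponding distributions $P_\pm(t)$ have means $\pm1/\sqrt2$ and second moments at most $1+\nu/2$. With $\mathcal B=\int\sqrt{P_+P_-}\,dt$, the Cauchy–Schwarz inequality gives

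$$
2=\Big[\int t\,(P_+-P_-)\,dt\Big]^2
\le\int(\sqrt{P_+}-\sqrt{P_-})^2dt\int t^2(\sqrt{P_+}+\sqrt{P_-})^2dt
\le8(1-\mathcal B)\Big(1+\frac\nu2\Big).
$$

Suppose both inputs are recovered with error at most $\delta$. Let $\hat E$ be the measurement operator on the receivers for the event that the decoder outputs $|0\rangle$, and put $\hat Y=2\hat E-1$. Then

$$
\mathrm{Re}\langle\Psi_+|\hat Y|\Psi_-\rangle=\tfrac12\big(\langle\Psi_0|\hat Y|\Psi_0\rangle-\langle\Psi_1|\hat Y|\Psi_1\rangle\big)\ge1-2\delta .
$$

The operator $\hat Y$ commutes with $\hat t$ and has norm at most 1. Applying the Cauchy–Schwarz inequality at each value of $t$ bounds the left side by $\mathcal B$. Hence $2\delta\ge1-\mathcal B\ge1/(2\nu+4)$. Since (15) implies $\nu\le c/2$, we obtain (22).

For $c\ge3$, the best worst-case error on $|0\rangle$ and $|1\rangle$, over all networks and decoders, thus lies between $1/(2c+8)$ and $3/(c-1)$. Even and odd cat states of amplitude $\alpha$ have $\langle\hat n\rangle\le|\alpha|^2+1$. They are recovered with error at most $(2|\alpha|^2+3)/(c-1)$, using the strongly asymmetric ratio $r_2/r_1=1/\sqrt{c-2}$. These cat states are transferred rather than created, and by Result 2 neither receiver shows their negativity alone.

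## VI. Conclusion

We have found the limits of deterministic transfer of nonclassicality by lossless, resonant, concurrent parametric amplifiers. A single vacuum mode receives no negativity. Without a degenerate process on that mode, it receives no squeezing or sub-Poissonian statistics either. A set of vacuum modes can receive negativity only when $\cosh\kappa>1+\sqrt2$, and the three-mode operator reaches this universal threshold.

For that operator, the asymmetry $r_1(r_2^2-r_3^2)$ decides exactly whether quantum information reaches the pair. Suitable asymmetry transfers cat states with an error of order $e^{-\kappa}$, and this order is optimal for general state transfer. Losses, detunings and time-dependent coupling ratios lie outside the model (1).
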